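\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Xs}{\mathcal X^s}
\newcommand{\cD}{\mathcal D}
\newcommand{\bs}{\mathbf s}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\tmix}{t^{\mathrm{mix}}_\beta}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Low-temperature tunneling of Ising and Potts models:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Metropolis dynamics of the zero-field ferromagnetic $q$-state Potts model on a finite grid with open or periodic boundary conditions. Nardi and Zocca determined the low-temperature asymptotics of its tunneling times, mixing time and spectral gap. We give a short proof of their theorem from two counting lemmas and three textbook facts on Markov chains. The proof uses neither the general theory of metastability nor the absence of deep wells. In particular, the exponential limit laws follow from color symmetry and Kac's formula, and they hold on every connected graph. We prove the statement on the $\epsilon$-mixing time for all $\epsilon<1-1/q$, and show that it is false for the remaining values of $\epsilon$.
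\end{abstract}

\section{Introduction and main results}

\subsection{Model description}

In the Potts model each vertex of a graph carries one of $q\geq2$ colors, and neighboring vertices prefer to agree. The case $q=2$ is the Ising model.

Our graph is the grid $\Lambda=(V,E)$ with $K$ rows, $L$ columns and $n:=KL$ vertices, where $K,L\geq 2$. Each row and each column is a path under \emph{open} boundary conditions and a cycle under \emph{periodic} ones.\footnote{A cycle of length two is a double edge. This convention is implicit in \cite[Lemma 2.3]{NZ}, and the value of $\G$ in \eqref{eq:gamma} requires it.} The state space is $\cX:=\{1,\dots,q\}^V$, and we write $M:=q^n$ for its size. The \emph{energy} $H(\s)$ of $\s\in\cX$ is the number of \emph{disagreeing} edges, that is, edges whose endpoints have different colors. It differs from the Hamiltonian in \cite{NZ} by an additive constant, which has no effect on what follows. The \emph{Gibbs measure} at inverse temperature $\beta>0$ is
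\[
\mu(\s):=Z^{-1}e^{-\beta H(\s)},\qquad Z:=\sum_{\eta\in\cX}e^{-\beta H(\eta)}\leq M .
\]
The energy vanishes exactly on the set $\Xs$ of the $q$ constant configurations, which are called \emph{stable}. Thus $\mu(\bs)=1/Z\to1/q$ as $\beta\to\infty$ for each $\bs\in\Xs$.

Two configurations are \emph{adjacent} if they differ at exactly one vertex. The \emph{Metropolis chain} $(X_t)_{t\geq0}$ moves from $\s$ to each adjacent $\eta$ with probability
\[
P(\s,\eta):=\frac1{qn}\,e^{-\beta[H(\eta)-H(\s)]^+},
\]
and stays at $\s$ with the remaining probability, which is at least $1/q$. The chain is irreducible. It is also reversible with respect to $\mu$, because the weights $w(\s,\eta):=\mu(\s)P(\s,\eta)$ satisfy
\begin{equation}\label{eq:weights}
w(\s,\eta)=\frac{\min\{\mu(\s),\mu(\eta)\}}{qn}\qquad\text{for adjacent }\s,\eta .
\end{equation}

\subsection{Main results}

For nonempty $A\subseteq\cX$, let $\tau^\s_A$ be the first time $t>0$ at which the chain started from $\s$ lies in $A$. The \emph{mixing time} is
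\[
\tmix(\epsilon):=\min\{t\geq0: d(t)\leq\epsilon\},\qquad\text{where}\quad d(t):=\max_{\s\in\cX}\|P^t(\s,\cdot)-\mu\|_{\mathrm{TV}} .
\]
If $1=\lambda_1>\lambda_2\geq\dots\geq\lambda_M$ are the eigenvalues of $P$, the \emph{spectral gap} is $\rho_\beta:=1-\lambda_2$. Our aim is to reprove the following result of Nardi and Zocca \cite[Theorem 1.1]{NZ}.

\begin{thm}[Tunneling and mixing on grid graphs]\label{thm:main}
Assume $\max\{K,L\}\geq3$ and set
\begin{equation}\label{eq:gamma}
\G:=\begin{cases}
2\min\{K,L\}+2&\text{for periodic boundary conditions},\\
\min\{K,L\}+1&\text{for open boundary conditions}.
\end{cases}
\end{equation}
Let $\bs,\bs'\in\Xs$ be distinct. Then, as $\beta\to\infty$:
\begin{itemize}
\item[\textup{(i)}] $\PP\big(e^{\beta(\G-\epsilon)}<\tau^{\bs}_{\Xs\setminus\{\bs\}}\leq\tau^{\bs}_{\bs'}<e^{\beta(\G+\epsilon)}\big)\to1$ for every $\epsilon>0$;
\item[\textup{(ii)}] $\beta^{-1}\log\E\tau^{\bs}_{\bs'}\to\G$ and $\beta^{-1}\log\E\tau^{\bs}_{\Xs\setminus\{\bs\}}\to\G$;
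\item[\textup{(iii)}] $\tau^{\bs}_{\Xs\setminus\{\bs\}}/\E\tau^{\bs}_{\Xs\setminus\{\bs\}}\xrightarrow{d}\mathrm{Exp}(1)$;
\item[\textup{(iv)}] $\tau^{\bs}_{\bs'}/\E\tau^{\bs}_{\bs'}\xrightarrow{d}\mathrm{Exp}(1)$;
\item[\textup{(v)}] $\beta^{-1}\log\tmix(\epsilon)\to\G$ for every $\epsilon\in(0,1-1/q)$. Moreover, there are constants $0<c_1\leq c_2<\infty$, not depending on $\beta$, with
\[
c_1e^{-\beta\G}\leq\rho_\beta\leq c_2e^{-\beta\G}\qquad\text{for all }\beta>0 .
\]
\end{itemize}
\end{thm}

The only difference from the statement in \cite{NZ} is that the mixing time limit is asserted there for every $\epsilon\in(0,1)$. The range in (v) is exactly the range in which that assertion is true.

\begin{prop}[Optimality of the range of $\epsilon$]\label{prop:range}
In the setting of Theorem~\ref{thm:main}, if $1-1/q\leq\epsilon<1$, then
\[
\limsup_{\beta\to\infty}\beta^{-1}\log\tmix(\epsilon)\leq\G-\tfrac12 .
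\]
\end{prop}

Proposition~\ref{prop:range} is proved in Subsection~\ref{sub:range} and plays no part in the proof of Theorem~\ref{thm:main}.

\subsection{Related results and discussion}

The proof in \cite{NZ} follows the pathwise approach to metastability. It bounds the energy barrier from above with an expansion algorithm, and from below with a case analysis of the first moment at which a path contains two rows or columns of the target color. A further construction shows the \emph{absence of deep wells}: every non-stable configuration can reach $\Xs$ by climbing less than $\G$. These facts are then fed into the general theorems of Nardi, Zocca and Borst \cite{NZB}, which rest on the decomposition of the landscape into cycles and on the exponential law of \cite{FMNS}. Statement (iv) is deduced from (iii) by a separate argument.

The later work we know of builds on this analysis. Bet, Gallo and Nardi \cite{BGN} describe the gates and typical trajectories. Kim and Seo \cite{KS2} take the barrier from \cite{NZ} and, for $K,L\geq11$, obtain sharp prefactors and a limiting Markov chain on $\Xs$ from a detailed study of the saddle configurations. Their three-dimensional analogue of Theorem~\ref{thm:main} \cite{KS3}, in which the mixing time is considered for $\epsilon<1/2$, again goes through the pathwise approach. We do not recover these finer results.

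Our proof is shorter for three reasons.
\begin{itemize}
\item One family of paths, which repaints the vertices in a fixed order, replaces all the path constructions.
\item The lower bound on the barrier is a static inequality for vertex sets of one well-chosen size.
\item The number of visits to $\Xs$ before tunneling, counting \emph{repeated} visits to the same configuration, is exactly geometric. By Kac's formula these visits make up almost all of the tunneling time. This gives (iii) and (iv) at once, with no information on barriers or wells.
\end{itemize}

The ingredients have precedents. Repainting along a vertex order is the canonical path method for spin systems; see Martinelli \cite{Mar} and the cutwidth bound of Berger, Kenyon, Mossel and Peres \cite{BKMP}. Our spectral gap bounds follow the argument of Holley and Stroock \cite{HS}. Lemmas~\ref{lem:upper} and~\ref{lem:lower} imply that $\G$ is the cutwidth of the grid, a quantity computed by Rolim, S\'ykora and Vr\v{t}o \cite{RSV}. Counting boundary edges by rows and columns is standard in edge isoperimetry \cite{AB} and is also used in \cite{NZ}. Locating a barrier on a level set of the magnetization is a classical device for the Ising model in a field; see, e.g., \cite{BAC}. Observing the chain only on $\Xs$ is the trace process idea of Beltr\'an and Landim \cite{BL}, which is applied to this model in \cite{KS2}. Finally, color symmetry and Wald's identity are already used in \cite{NZ} to pass from (iii) to (iv), where only transitions between distinct stable configurations are counted. No result of these papers is assumed below.

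\section{Edge boundaries and energy landscape analysis}

This section contains everything we need to know about the grid. A \emph{path} is a finite sequence of configurations in which consecutive terms are adjacent.

\begin{thm}[Low paths and a high level set]\label{thm:landscape}
In the setting of Theorem~\ref{thm:main}:
\begin{itemize}
\item[\textup{(i)}] From any $\s\in\cX$ to any $\bs\in\Xs$ there is a path of at most $n$ steps on which $H\leq H(\s)+\G$.
\item[\textup{(ii)}] There is an integer $0<m<n$ such that $H(\s)\geq\G$ whenever some color occupies exactly $m$ vertices in $\s$.
\end{itemize}
\end{thm}

We fix notation in Subsection~\ref{sub:notation}, prove two bounds on edge boundaries in Subsection~\ref{sub:boundaries}, and deduce the theorem in Subsection~\ref{sub:landscape}.

\subsection{Definitions and notation}\label{sub:notation}

By symmetry we assume $K\leq L$. Put $a:=1$ for open and $a:=2$ for periodic boundary conditions, so that $\G=a(K+1)$. For $U\subseteq V$, let $\partial U$ be the set of edges with exactly one endpoint in $U$. We say that $U$ \emph{splits} a row or column if that line meets both $U$ and $V\setminus U$. An unsplit line contains no edge of $\partial U$. A split line contains at least $a$ such edges, and exactly $a$ if it meets $U$ in an initial segment.

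List the vertices as $v_1,\dots,v_n$, column by column from left to right and from bottom to top within each column. Let $V_j:=\{v_1,\dots,v_j\}$ for $0\leq j\leq n$.

\subsection{Two bounds on edge boundaries}\label{sub:boundaries}

\begin{lem}[Initial segments]\label{lem:upper}
For every $j$ we have $|\partial V_j|\leq\G$.
\end{lem}
\begin{proof}
The set $V_j$ meets each line in an initial segment, and it splits at most $K$ rows and one column.
\end{proof}

\begin{lem}[A size that forces a large boundary]\label{lem:lower}
There is an integer $0<m<n$ such that $|\partial U|\geq\G$ for every $U\subseteq V$ with $|U|=m$.
\end{lem}
\begin{proof}
The open interval $(K^2/4,\,n-K^2/4)$ has length $KL-K^2/2\geq KL/2\geq3$, so it contains two consecutive integers. Let $m$ be one of them that is not divisible by $K$. Let $|U|=m$, and let $U$ split $r$ rows and $c$ columns. Since $|\partial U|\geq a(r+c)$, it suffices to rule out $r+c\leq K$.

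Suppose that $r+c\leq K$. If $r=K$, then $c=0$ and $U$ is a union of columns. If $c=L$, then $L=K$ and $r=0$, so $U$ is a union of rows. In both cases $K$ would divide $m$. Hence some row and some column are unsplit. As they intersect, one of the sets $U$ and $V\setminus U$ avoids both of them; call it $W$. Every line that meets $W$ crosses one of these two lines, and is therefore split. It follows that $|W|\leq rc\leq K^2/4$. But $|W|$ equals $m$ or $n-m$, and both exceed $K^2/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:landscape}}\label{sub:landscape}

(i) Let $\s_j$ agree with $\bs$ on $V_j$ and with $\s$ elsewhere. A disagreeing edge of $\s_j$ either lies in $\partial V_j$ or is a disagreeing edge of $\s$. Thus $H(\s_j)\leq H(\s)+\G$ by Lemma~\ref{lem:upper}. Deleting repetitions from $\s_0,\dots,\s_n$ gives the path.

(ii) If $U$ is the set of vertices of a given color, then all edges of $\partial U$ disagree. Now apply Lemma~\ref{lem:lower}. \qed

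\section{Proof of Theorem~\ref{thm:main}}

We use three standard facts, valid for every finite irreducible reversible chain \cite[Chapters 12, 13 and 21]{LP}.
\begin{itemize}
\item[(F1)] \emph{Kac's formula.} For nonempty $A\subseteq\cX$, we have $\sum_{\s\in A}\mu(\s)\,\E\tau^\s_A=1$.
\item[(F2)] \emph{Variational formula.} The gap $\rho_\beta$ is the minimum of $\cD(f)/\Var_\mu(f)$ over nonconstant $f:\cX\to\mathbb R$, where $\cD(f):=\frac12\sum_{\s,\eta}w(\s,\eta)(f(\s)-f(\eta))^2$.
\item[(F3)] \emph{Spectral bound.} With $\lambda_*:=\max_{i\geq2}|\lambda_i|$, we have $d(t)\leq\lambda_*^t/\min_\s\mu(\s)$.
\end{itemize}

Theorem~\ref{thm:landscape} enters through two inequalities. First, by \eqref{eq:weights}, every step $(\eta,\eta')$ of the path from $\s$ in part (i) satisfies
\begin{equation}\label{eq:step}
w(\eta,\eta')\geq\frac{\mu(\s)\,e^{-\beta\G}}{qn}.
\end{equation}
Second, fix distinct $\bs,\bs'\in\Xs$ and let $g(\s)$ be the number of vertices at which $\s$ agrees with $\bs$. The function $g$ equals $n$ at $\bs$, vanishes on $\Xs\setminus\{\bs\}$, and changes by at most one in each step. By part (ii), its level set $B:=\{g=m\}$ satisfies
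\begin{equation}\label{eq:level}
\mu(B)\leq Me^{-\beta\G}\mu(\bs).
\end{equation}

\subsection{Order of magnitude of the tunneling times (Proof of Theorem~\ref{thm:main}(i)--(ii))}

To go from $\bs$ to another stable configuration, the chain has to visit $B$. Stationarity gives $\mu(\bs)P^u(\bs,B)\leq\mu(B)$ at every time $u$. Summing over $1\leq u\leq t$ and using \eqref{eq:level}, we get
\begin{equation}\label{eq:escape}
\PP\big(\tau^{\bs}_{\Xs\setminus\{\bs\}}\leq t\big)\leq Mte^{-\beta\G}\qquad\text{for all real }t\geq0 .
\end{equation}

For adjacent $\eta,\eta'$, fact (F1) gives $1=\mu(\eta')\,\E\tau^{\eta'}_{\eta'}\geq\mu(\eta')P(\eta',\eta)\,\E\tau^\eta_{\eta'}$, that is, $\E\tau^\eta_{\eta'}\leq1/w(\eta,\eta')$. By the strong Markov property, $\E\tau^{\bs}_{\bs'}$ is at most the sum of these bounds along any path from $\bs$ to $\bs'$. Using \eqref{eq:escape} with $t=e^{\beta\G}/(2M)$ on the left and \eqref{eq:step} on the right, we obtain
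\begin{equation}\label{eq:mean}
\frac{e^{\beta\G}}{4M}\leq\E\tau^{\bs}_{\Xs\setminus\{\bs\}}\leq\E\tau^{\bs}_{\bs'}\leq qn^2M\,e^{\beta\G}.
\end{equation}
This proves (ii). The lower bound in (i) follows from \eqref{eq:escape}, and the upper bound from \eqref{eq:mean} and Markov's inequality. \qed

\subsection{Exponential limit laws (Proof of Theorem~\ref{thm:main}(iii)--(iv))}

Let $A$ be any nonempty subset of $\Xs\setminus\{\bs\}$ and put $\tau:=\tau^{\bs}_A$. We show that $\tau/\E\tau\xrightarrow{d}\mathrm{Exp}(1)$, which covers both statements. Start the chain at $\bs$, let $0=T_0<T_1<\cdots$ be all the times at which it lies in $\Xs$, and define $N$ by $\tau=T_N$. Clearly $N\leq\tau$.

Permutations of the colors preserve $P$. This has two consequences.
\begin{itemize}
\item The mean return time $\E\tau^\eta_{\Xs}$ is the same for all $\eta\in\Xs$. By (F1) it equals $1/\mu(\Xs)$.
\item The probability $p$ that the first return to $\Xs$ occurs in $A$ is the same for all starting points in $\Xs\setminus A$. Indeed, swapping the colors of two such points leaves $A$ unchanged.
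\end{itemize}
Irreducibility gives $p>0$. Since every move away from $\bs$ raises the energy, $p\leq1-P(\bs,\bs)\leq e^{-\beta}$. The strong Markov property at the times $T_i$ yields $\PP(N>i)=(1-p)^i$ and
\[
\E\tau=\sum_{i\geq0}\E\big[(T_{i+1}-T_i)\mathbf 1_{\{N>i\}}\big]=\frac{\E N}{\mu(\Xs)}=\frac1{p\,\mu(\Xs)} .
\]
Consequently
\[
\frac{\tau}{\E\tau}=\mu(\Xs)\,pN+\frac{\tau-N}{\E\tau}.
\]
The last term is nonnegative and has mean $1-\mu(\Xs)\to0$, so it tends to zero in probability. For $x\geq0$ we have $\PP(pN>x)=(1-p)^{\lfloor x/p\rfloor}\to e^{-x}$, because $p\to0$. The claim follows. \qed

\medskip
\noindent\textbf{Remark.} Theorem~\ref{thm:landscape} was not used here. Statements (iii) and (iv) therefore hold on every finite connected graph with at least two vertices.

\subsection{Spectral gap and mixing time (Proof of Theorem~\ref{thm:main}(v))}

Let $f:\cX\to\mathbb R$ and $\s\in\cX$. By \eqref{eq:step}, the squared increment of $f$ over each step of the path from $\s$ to $\bs$ is at most $qn\,e^{\beta\G}\cD(f)/\mu(\s)$. There are at most $n$ steps, so
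\begin{equation}\label{eq:poincare}
\mu(\s)\big(f(\s)-f(\bs)\big)^2\leq qn^3e^{\beta\G}\,\cD(f).
\end{equation}
The sum of the left-hand side over $\s$ is at least $\Var_\mu(f)$. Hence (F2) gives $\rho_\beta\geq c_1e^{-\beta\G}$ with $c_1:=1/(qn^3M)$.

Next take $f=\mathbf 1_{\{g>m\}}$. Every step that changes $f$ has an endpoint in $B$, so $\cD(f)\leq\mu(B)$. Also $\Var_\mu(f)\geq\mu(\bs)\mu(\bs')\geq\mu(\bs)/M$. By (F2) and \eqref{eq:level}, $\rho_\beta\leq c_2e^{-\beta\G}$ with $c_2:=M^2$.

All diagonal entries of $P$ are at least $1/q$, so $\lambda_M\geq-1+2/q$. As $c_1\leq2/q$, this gives
\begin{equation}\label{eq:lambda}
\lambda_*\leq1-c_1e^{-\beta\G}.
\end{equation}
Since $\min_\s\mu(\s)\geq e^{-\beta|E|}/M$, fact (F3) shows that
\[
\tmix(\epsilon)\leq\big\lceil c_1^{-1}e^{\beta\G}\big(\beta|E|+\log(M/\epsilon)\big)\big\rceil .
\]
Conversely, comparing $\mu$ and $P^t(\bs,\cdot)$ on the set $\Xs\setminus\{\bs\}$ and using \eqref{eq:escape}, we get $d(t)\geq(q-1)/Z-Mte^{-\beta\G}$. Therefore
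\[
\tmix(\epsilon)\geq\Big(\frac{q-1}{Z}-\epsilon\Big)\frac{e^{\beta\G}}{M}.
\]
The factor in parentheses tends to $1-1/q-\epsilon>0$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{The remaining values of $\epsilon$ (Proof of Proposition~\ref{prop:range})}\label{sub:range}

Let $T:=\lceil e^{\beta(\G-1/2)}\rceil$. It suffices to show that $d(2T)\leq1-1/q$ for large $\beta$.

\medskip\noindent\emph{Step 1: the chain reaches $\Xs$ by time $T$.}
Given $\s$, use the path of Subsection~\ref{sub:landscape} towards the stable configuration of color $\s(v_1)$. If $\s$ is constant on $V_j$, then $\s_j=\s$. Otherwise the connected set $V_j$ contains both endpoints of a disagreeing edge of $\s$, and this edge agrees in $\s_j$. In both cases $H(\s_j)\leq H(\s)+\G-1$. For $f$ vanishing on $\Xs$, the argument for \eqref{eq:poincare} now gives
\[
\langle f,(I-P)f\rangle_\mu=\cD(f)\geq c_1e^{-\beta(\G-1)}\langle f,f\rangle_\mu .
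\]
The restriction $R$ of $P$ to $\cX\setminus\Xs$ is self-adjoint in $\ell^2(\mu)$, and its eigenvalues are at least $\lambda_M\geq-1+2/q$. Hence $\|R\|\leq1-c_1e^{-\beta(\G-1)}$, and for $\s\notin\Xs$,
\[
\PP(\tau^\s_{\Xs}>T)=(R^T\mathbf 1)(\s)\leq\mu(\s)^{-1/2}\|R\|^T\leq\big(Me^{\beta|E|}\big)^{1/2}\exp\big(-c_1e^{\beta/2}\big)\to0 .
\]

\noindent\emph{Step 2: every stable configuration receives some mass.}
Let $\bs\in\Xs$ and $T\leq t\leq2T$; the following bounds are uniform in $t$. By stationarity, $P^t(\bs,\cX\setminus\Xs)\leq Me^{-\beta}$. Together with \eqref{eq:escape}, this gives $P^t(\bs,\bs)\to1$. The spectral decomposition gives $P^t(\bs,\bs)\leq\mu(\bs)+(1-\mu(\bs))\lambda_*^t$. Since $\mu(\bs)\leq1/2$, it follows from \eqref{eq:lambda} that
\[
P^t(\bs,\Xs\setminus\{\bs\})\geq\tfrac12\big(1-\exp(-c_1e^{-\beta/2})\big)-Me^{-\beta}.
\]
By symmetry the other $q-1$ stable configurations share this mass equally. So there is a constant $\kappa>0$ such that, for large $\beta$, we have $P^t(\bs,\eta)\geq2\kappa e^{-\beta/2}$ for all $\eta\in\Xs$.

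\medskip\noindent\emph{Step 3: the overlap with $\mu$.}
Let $\s\in\cX$ and $\nu:=P^{2T}(\s,\cdot)$. Apply the strong Markov property at the first time $t\geq 0$ with $X_t\in\Xs$. For large $\beta$, Steps 1 and 2 give $\nu(\Xs)\geq1/2$ and $\nu(\eta)\geq\kappa e^{-\beta/2}$ for all $\eta\in\Xs$. Now
\[
1-\|\nu-\mu\|_{\mathrm{TV}}=\sum_{\eta\in\cX}\min\{\nu(\eta),\mu(\eta)\}\geq\sum_{\eta\in\Xs}\min\{\nu(\eta),1/Z\}.
\]
If $\nu\leq1/Z$ on $\Xs$, the last sum equals $\nu(\Xs)\geq1/q$. Otherwise, for large $\beta$, it is at least $1/Z+\kappa e^{-\beta/2}$, which exceeds $1/q$ because $Z\leq q+Me^{-\beta}$. Thus $d(2T)\leq1-1/q$. \qed

\end{document}
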